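# A short proof of Harvey's theorem on the solvable filtration of boundary string links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey proved that every successive quotient of the Cochran–Orr–Teichner filtration of the boundary string link concordance group has abelianization of infinite rank. We prove this using ordinary signatures of finite covers, two short lemmas on finite 2-groups, and one $4\times4$ integer matrix.

## 1. Introduction

Let $\mathcal B$ be the group of concordance classes of $m$-component boundary string links. Let $\mathcal F_{(n)}$ be the group of classes of $(n)$-solvable $m$-component string links [COT], and put $\mathcal{BF}_{(n)}=\mathcal B\cap\mathcal F_{(n)}$.

**Theorem** (Harvey [H, Theorem 6.8]). *For all $n\ge0$ and $m\ge2$, the abelianization of $\mathcal{BF}_{(n)}/\mathcal{BF}_{(n+1)}$ has infinite rank. In particular, $\mathcal{BF}_{(n)}/\mathcal{BF}_{(n+1)}$ is an infinitely generated subgroup of $\mathcal F_{(n)}/\mathcal F_{(n+1)}$.*

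### Previous proofs

Harvey's proof uses von Neumann signatures, Ore localization, the torsion-free derived series, and the Cochran–Harvey analogue of Stallings' theorem for that series. She also obtained the result modulo local knots, and a version for gropes. Cochran and Harvey [CH1] replaced $n+1$ by $n.5$ using similar tools. Cochran, Harvey and Leidy [CHL] later treated knots, using higher-order Blanchfield duality as well.

The most elementary earlier proof that I know is Cha's [C1], which builds on [C2]. It needs no analysis. Its invariants are Witt classes over cyclotomic fields, attached to towers of abelian $p$-covers. The towers are transported between spaces using algebraic closures of groups. The invariants are shown to vanish by a Covering Solution Theorem, applied at each stage of the tower. Cha's method also gives the $n.5$ statement, applies to the larger class of $\widehat F$-string links, and detects torsion.

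Harvey and Cha both obtain infinite rank from an infinite family of knots chosen for their Levine–Tristram signatures.

### What is new

The contribution of this paper is a simpler proof, given in full in Sections 2–5. The invariant is the integer
$$\sigma(\widetilde W)-|P|\,\sigma(W),$$
where $\widetilde W\to W$ is a regular cover whose group $P$ is a finite 2-group. Prime-power signature defects are classical; for links see Levine [L] and Cha [C1, C2]. Two simplifications remove the machinery listed above.

1. **The cover extends over every solution by a direct argument.** We induct on $|P|$, rather than on the derived length. The obstruction vanishes because the first homology of an oriented surface is free abelian (Lemma 2). This replaces the torsion-free derived series, the algebraic closures and the Covering Solution Theorem.

2. **Infinite rank comes from powers of one word.** We perform one fixed surgery along suitable powers of a word in the free group. Only elements of order 1 or 2 enter the computation, and the resulting matrix of invariants is triangular. We need no family of knots, no signature functions and no Arf invariants. The same surgery exhibits the required $(n)$-solution.

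Induction over central extensions goes back to Stallings [St] and Dwyer [D]; a relative of Lemma 2 for the derived $p$-series is [CH2, Theorem 4.2]. Varying the curve instead of the knot was used for knot concordance by Franklin [Fr].

Apart from basic algebraic topology and group theory, the proof uses only these classical facts:

- Signature is additive under gluing along closed 3-manifolds (Novikov).
- The signature of closed oriented 4-manifolds is multiplicative in finite covers (Hirzebruch; see [Sc] for topological manifolds).
- The oriented bordism groups $\Omega_2$ and $\Omega_3$ vanish.
- Zero-framed surgery on the Hopf link gives $S^3$.

The proof works in both the smooth and the topological category. Section 6, which is not needed for the Theorem, derives the refinements to $n.5$, local knots and gropes from the same invariants and examples.

## 2. Definitions

The derived series is $G^{(0)}=G$, $G^{(k+1)}=[G^{(k)},G^{(k)}]$. Homology is integral unless stated otherwise.

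Let $\Sigma$ be a disc with $m$ holes. The exterior of the trivial string link in $D^2\times I$ is the handlebody $Y=\Sigma\times I$. Its fundamental group $F$ is free on the meridians $x_1,\dots,x_m$.

If $L$ is a string link with exterior $E_L$, the zero framings identify $\partial E_L$ with $\partial Y$. The zero surgery on the closure of $L$ is
$$M_L=E_L\cup_\partial(-Y).$$
This gives a map $F\to\pi_1M_L$. All our links have linking numbers zero, so the $x_i$ form a basis of $H_1(M_L)\cong\mathbb Z^m$.

We call $L$ a *boundary string link* if $F\to\pi_1M_L$ has a left inverse. By transversality, this says that the strands, closed up by standard arcs in the boundary of the ball, bound disjoint Seifert surfaces. Section 6.3 also covers the looser convention in which only the closure must be a boundary link.

An *$(n)$-surface* in a space $X$ is a map to $X$ of a closed connected oriented surface whose fundamental group goes into $(\pi_1X)^{(n)}$. In a spin 4-manifold with fundamental group $\pi$, based $(n)$-surfaces have intersection numbers $\lambda_n\in\mathbb Z[\pi/\pi^{(n)}]$ and self-intersection numbers $\mu_n$.

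An *$(n)$-solution* for $L$ is a compact connected spin 4-manifold $W$ with $\partial W=M_L$ such that:

- $H_1(M_L)\to H_1(W)$ is an isomorphism;
- $H_2(W)$ has a basis of $(n)$-surfaces $l_1,\dots,l_g,d_1,\dots,d_g$ with
$$\lambda_n(l_i,l_j)=0,\qquad \mu_n(l_i)=0,\qquad \lambda_n(l_i,d_j)=\delta_{ij}.$$

If such a $W$ exists, $L$ is *$(n)$-solvable*. Note that $\sigma(W)=0$.

The definition in [COT] asks only that $H_2(W)$ have rank $2g$. This is equivalent: $H_2(W)$ is torsion-free because $H^3(W)\cong H_1(W,M_L)=0$, and the intersection matrix of the $2g$ surfaces is unimodular.

## 3. Two lemmas on finite 2-groups

The first lemma is due to Gruenberg [G]. We include a proof.

**Lemma 1.** *If $w\in F\setminus F^{(k)}$, there is an epimorphism $\varphi:F\to P$ onto a finite 2-group with $P^{(k)}=1$ and $\varphi(w)\ne1$.*

*Proof.* The case $k=0$ is vacuous. Assume the lemma for $k$, and let $w\notin F^{(k+1)}$. We may suppose $w\in F^{(k)}$. Then $w$ traces a loop in the Cayley graph of $F/F^{(k)}$. This loop is nonzero in the first homology $F^{(k)}/F^{(k+1)}$ of the graph.

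Apply the inductive hypothesis to the finitely many ratios of distinct vertices of the loop, and intersect the kernels. We get a normal subgroup $N\supset F^{(k)}$ of 2-power index such that these vertices stay distinct in $F/N$. The support of the loop therefore embeds in the Cayley graph of $F/N$. Hence $w$ is nonzero in the first homology $N/[N,N]$ of that graph, a free abelian group of finite rank.

Take $P=F/[N,N]N^{2^j}$ with $j$ large. Since $F^{(k+1)}\subset[N,N]$, we have $P^{(k+1)}=1$. ∎

**Lemma 2.** *Let $X$ be a connected manifold, and suppose $H_1(X)$ is free abelian with a basis represented by $x_1,\dots,x_m\in\pi_1X$. Let $p_1,\dots,p_m$ be elements of a finite 2-group $P$.*

*(a) There is at most one homomorphism $\pi_1X\to P$ with $x_i\mapsto p_i$ for all $i$.*

*(b) There is one if $P^{(n+1)}=1$ and $H_2(X)$ is generated by $(n)$-surfaces.*

*Proof.* Induct on $|P|$. If $P\neq1$, choose a central subgroup $A$ of order 2.

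(a) Two such homomorphisms agree modulo $A$, by induction. So they differ by a homomorphism $H_1(X)\to A$. This kills every $x_i$ and is therefore trivial.

(b) By induction there is $\bar\psi:\pi_1X\to P/A$ with $x_i\mapsto p_iA$. The obstruction to lifting $\bar\psi$ to $P$ is the pullback of the class of the central extension. Since $H_1(X)$ is free, it is an element
$$o\in H^2(X;A)=\operatorname{Hom}(H_2(X),A).$$

Let $S$ be an $(n)$-surface. The map $\pi_1S\to P/A$ lands in $(P/A)^{(n)}$, which is a quotient of the abelian group $P^{(n)}$. It therefore factors through the free abelian group $H_1(S)$, and so lifts to $P^{(n)}$. By naturality, $o([S])=0$.

Thus $o=0$ and $\bar\psi$ lifts. Multiply the lift by a homomorphism $H_1(X)\to A$ to correct its values on the $x_i$. ∎

## 4. The homomorphisms

Fix an epimorphism $\varphi:F\to P$ onto a finite 2-group. A *filling* of $L$ is a compact connected oriented 4-manifold $W$ with $\partial W=M_L$, together with a homomorphism $\pi_1W\to P$ that restricts to $\varphi$ on $F$. A tilde denotes the associated $P$-cover, or the preimage of a subspace in it. Put
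$$s_\varphi(L)=\sigma(\widetilde W)-|P|\,\sigma(W).$$

**Proposition 3.** *This defines a homomorphism $s_\varphi:\mathcal B\to\mathbb Z$. If $P^{(n+1)}=1$, it vanishes on $\mathcal{BF}_{(n+1)}$.*

*Proof.*

**Step 1: fillings exist.** A left inverse $r:\pi_1M_L\to F$ gives a map $M_L\to\bigvee^mS^1$. This map bounds, because $\Omega_3(\bigvee^mS^1)=\Omega_3\oplus\Omega_2^m=0$. Compose with $\varphi$.

**Step 2: independence of the filling.** The homomorphisms of two fillings $W,W'$ agree on $\pi_1M_L$, by Lemma 2(a). So their covers glue to a $|P|$-fold cover of the closed manifold $W\cup-W'$. Additivity and multiplicativity of the signature give
$$\sigma(\widetilde W)-\sigma(\widetilde W')=|P|\,\big(\sigma(W)-\sigma(W')\big).$$

**Step 3: $s_\varphi(LL')=s_\varphi(L)+s_\varphi(L')$.** We use the standard cobordism, as do [H] and [C1]. Form $C$ by gluing $M_L\times[0,1]$ to $M_{L'}\times[0,1]$ along the copies of $Y=\Sigma\times I$ at level 1, using the reflection of $I$.

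The new boundary component consists of $E_L$ and $E_{L'}$, with the top of each glued to the bottom of the other and the sides glued together. In other words, it is obtained from $E_{LL'}$ by gluing top to bottom and Dehn filling along the vertical boundary circles. This is $M_{LL'}$.

If $W,W'$ are fillings of $L,L'$, their homomorphisms agree on $F$. By van Kampen's theorem, $W\cup C\cup W'$ is a filling of $LL'$. By Novikov additivity, it remains to show that $\sigma(\widetilde C)=\sigma(C)=0$.

By Lemma 2(a), the map $\pi_1M_L\to P$ equals $\varphi r$. Hence $r$ restricts to a left inverse of $\pi_1\widetilde Y\to\pi_1\widetilde M_L$, and
$$H_1(\widetilde Y)\to H_1(\widetilde M_L)\quad\text{is injective.}\tag{1}$$
By Mayer–Vietoris, $H_2(\widetilde M_L)\oplus H_2(\widetilde M_{L'})\to H_2(\widetilde C)$ is onto. Every class thus comes from the boundary, so the intersection form of $\widetilde C$ is zero. The same argument without tildes applies to $C$.

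**Step 4: vanishing.** Suppose $P^{(n+1)}=1$, and let $W$ be an $(n+1)$-solution for $L$ with $b_2(W)=2g$. By Lemma 2(b), $W$ is a filling.

The map $\pi_1W\to P$ kills $(\pi_1W)^{(n+1)}$. So each $l_i$ and each $d_i$ has $|P|$ lifts to $\widetilde W$, and the intersection numbers of these lifts are read off from the image of $\lambda_{n+1}$ in $\mathbb Z[P]$. The $2g|P|$ lifts have intersection matrix
$$\begin{pmatrix}0&\mathrm{Id}\\ \mathrm{Id}&*\end{pmatrix},$$
which is nonsingular and has signature zero.

Since $P$ is a 2-group, the module $\mathbb F_2[P]$ has a composition series with $|P|$ trivial factors $\mathbb F_2$. The resulting long exact sequences give
$$b_2(\widetilde W)\le\dim H_2(W;\mathbb F_2[P])\le|P|\dim H_2(W;\mathbb F_2)=2g|P|.\tag{2}$$
So the lifts form a basis of $H_2(\widetilde W;\mathbb Q)$. Hence $\sigma(\widetilde W)=0=\sigma(W)$, and $s_\varphi(L)=0$.

**Step 5: concordance invariance.** Let $L,L'$ be concordant boundary string links, and let $L^{-1}$ be the mirror inverse of $L$. The closures of $LL^{-1}$ and $L'L^{-1}$ are slice, and a slice disc exterior is a $(k)$-solution for every $k$. Since $P$ is solvable, Steps 3 and 4 give $s_\varphi(L)=-s_\varphi(L^{-1})=s_\varphi(L')$. ∎

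## 5. The examples and the proof of the Theorem

### One computation

Let $V\subset S^3$ be an unknotted solid torus, and let $a\subset V$ be the Whitehead curve, the pattern for untwisted Whitehead doubling. It is null-homotopic in $V$ and unknotted in $S^3$. In the connected double cover of $V$, its two lifts $a_1,a_2$ hook each other in two clasps of the same sign. Choose the clasp of $a$ so that $\operatorname{lk}(a_1,a_2)=2$.

Let $b$ be the parallel copy of $a$ with $\operatorname{lk}(a,b)=1$. Since $a$ is unknotted, $a\cup b$ is a Hopf link in $S^3$.

Let $U$ be $V\times[0,1]$ with 2-handles attached along $a\times1$ and $b\times1$, both with framing zero. Then $\pi_1U=\pi_1V=\mathbb Z$, and $U$ has intersection form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The connected double cover $U_2$ of $U$ has four 2-handles, attached along $a_1,b_1,a_2,b_2$, where $b_i$ is parallel to $a_i$. If $y,z$ are disjoint parallel copies of $a$, then
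$$\operatorname{lk}(y,z)=\operatorname{lk}(y_1,z_1)+\operatorname{lk}(y_1,z_2),\qquad \operatorname{lk}(y_1,z_2)=2.$$
So all four framings are $0-2=-2$, and $\operatorname{lk}(a_i,b_i)=1-2=-1$. The intersection form of $U_2$ is therefore
$$\begin{pmatrix}-2&-1&2&2\\-1&-2&2&2\\2&2&-2&-1\\2&2&-1&-2\end{pmatrix}.$$
In the rational basis $a_1+a_2,\ b_1+b_2,\ a_1-a_2,\ b_1-b_2$, this becomes
$$2\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus2\begin{pmatrix}-4&-3\\-3&-4\end{pmatrix}.$$
Hence
$$\sigma(U)=0,\qquad\sigma(U_2)=-2.\tag{3}$$

### The links

**Proposition 4.** *For each $\eta\in F^{(n)}$ there is an $(n)$-solvable boundary string link $L(\eta)$ such that, for every epimorphism $\varphi:F\to P$ onto a finite 2-group,*
$$s_\varphi(L(\eta))=\begin{cases}0&\text{if }\varphi(\eta)=1,\\ \pm|P|&\text{if }\varphi(\eta)\text{ has order }2.\end{cases}$$

*Proof.* Represent $\eta$ by a circle in the interior of $Y$. After changing crossings of the circle with itself, we may assume it is unknotted in $D^2\times I$. Identify a tubular neighbourhood of it with $V$, using the zero framing.

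Now $a\cup b$ is a Hopf link in the ball, so zero surgery on it gives back the ball. The trivial string link becomes a string link $L(\eta)$. The zero framings of the strands are unchanged, because $a$ and $b$ are null-homologous in $Y$.

Thus $M_{L(\eta)}$ is obtained from $Y\cup-Y=\partial(Y\times I)$ by surgery on $a\cup b$ in the first copy of $Y$. It bounds
$$W=(Y\times I)\cup_{V=V\times0}U.$$
Since $a$ and $b$ are null-homotopic, $\pi_1W=F$. The map $\pi_1M_{L(\eta)}\to\pi_1W$ is then a left inverse of $F\to\pi_1M_{L(\eta)}$. So $L(\eta)$ is a boundary string link, $H_1(M_{L(\eta)})\to H_1(W)$ is an isomorphism, and $W$ is a filling for every $\varphi$.

In any $P$-cover of $W$, the preimages of $Y\times I$ and $V$ are homotopy equivalent to graphs, and $H_1(\widetilde V)\to H_1(\widetilde U)$ is an isomorphism. By Mayer–Vietoris, inclusion gives an isometry
$$H_2(\widetilde U)\cong H_2(\widetilde W).\tag{4}$$

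Taking $P=1$ in (4) shows that $W$ has intersection form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This form is even and $H_1(W)$ is torsion-free, so $W$ is spin. Represent the basis by embedded surfaces $l,d\subset U$; their normal bundles are trivial. The image of $\pi_1U$ in $F$ is generated by $\eta\in F^{(n)}$. So $l$ and $d$ are $(n)$-surfaces, and their $\lambda_n$-intersection numbers are the ordinary ones. Also $\mu_n(l)=0$, since $l$ is embedded with trivial normal bundle. Hence $W$ is an $(n)$-solution.

If $\varphi(\eta)=1$, then $\widetilde U$ consists of $|P|$ copies of $U$. If $\varphi(\eta)$ has order 2, it consists of $|P|/2$ copies of $U_2$. The formula follows from (3) and (4). ∎

### Proof of the Theorem

Since $m\ge2$, the group $F^{(n)}$ is a nontrivial free group. So there is $w\in F^{(n)}$ of infinite order in $F^{(n)}/F^{(n+1)}$.

Apply Lemma 1 to the powers $w^{2^k}$. We obtain epimorphisms $\varphi_i:F\to P_i$ onto finite 2-groups with $P_i^{(n+1)}=1$, such that $\varphi_i(w)$ has order $2^{k_i}$, where $1\le k_1<k_2<\cdots$. Put
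$$\eta_j=w^{2^{k_j-1}},\qquad L_j=L(\eta_j)\in\mathcal{BF}_{(n)}.$$
Then $\varphi_i(\eta_i)$ has order 2, and $\varphi_i(\eta_j)=1$ for $j>i$. By Proposition 4,
$$s_{\varphi_i}(L_i)\ne0,\qquad s_{\varphi_i}(L_j)=0\quad\text{for }j>i.\tag{5}$$

By Proposition 3, each $s_{\varphi_i}$ is a homomorphism from the abelianization of $\mathcal{BF}_{(n)}/\mathcal{BF}_{(n+1)}$ to $\mathbb Z$. Given a nontrivial finite integer combination $\sum c_jL_j$, let $i$ be the least index with $c_i\neq0$. By (5), $s_{\varphi_i}$ is nonzero on this combination. So the $L_j$ are linearly independent in the abelianization. ∎

## 6. Refinements

Each refinement follows from (5), once we know where the $s_{\varphi_i}$ are defined and where they vanish.

### 6.1. The Theorem holds with $n.5$ in place of $n+1$

This sharpening is due to Cochran and Harvey [CH1]. An *$(n.5)$-solution* is an $(n)$-solution in which the $l_i$ are $(n+1)$-surfaces on which $\lambda_{n+1}$ and $\mu_{n+1}$ vanish.

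Let $W$ be an $(n.5)$-solution for $L$, and suppose $P^{(n+1)}=1$. By Lemma 2(b), $W$ is a filling. The $g|P|$ lifts of the $l_i$ span an isotropic subspace $\Lambda\subset H_2(\widetilde W;\mathbb Q)$. We show that $\Lambda^\perp=\Lambda$. This gives $\sigma(\widetilde W)=0$, and hence $s_\varphi(L)=0$.

The argument for (2) shows that any chain complex $D$ of free $\mathbb Z[P]$-modules with finitely generated homology satisfies
$$\dim H_k(D\otimes\mathbb Q)\le|P|\dim H_k(D\otimes_{\mathbb Z[P]}\mathbb F_2).\tag{6}$$

Let $X$ be either $Y$ or $E_L$. It has the homology of a wedge of $m$ circles, generated by the meridians. Also $H_3(W)\cong H^1(W,M_L)=0$. So $H_*(W,X)$ is concentrated in degree 2, where it equals $H_2(W)$. By (6),
$$\dim H_2(\widetilde W,\widetilde X;\mathbb Q)\le2g|P|.$$

Following a device in [CH2], form $D$ from $C_*(\widetilde W,\widetilde X)$ by adjoining $g$ free generators in degree 3, whose boundaries are chosen lifts of the $l_i$. The $l_i$ are independent in $H_2(W,X;\mathbb F_2)$, so $H_3(D\otimes_{\mathbb Z[P]}\mathbb F_2)=0$. By (6), $H_3(D\otimes\mathbb Q)=0$. Hence the image $\Lambda_X$ of $\Lambda$ in $H_2(\widetilde W,\widetilde X;\mathbb Q)$ has dimension $g|P|$.

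Since $\partial W=Y\cup E_L$, the intersection pairing
$$H_2(\widetilde W,\widetilde Y;\mathbb Q)\times H_2(\widetilde W,\widetilde E_L;\mathbb Q)\to\mathbb Q$$
is nonsingular. It vanishes on $\Lambda_Y\times\Lambda_{E_L}$. By the dimension count, $\Lambda_Y$ is the whole annihilator of $\Lambda_{E_L}$. So every element of $\Lambda^\perp$ maps into $\Lambda_Y$. Finally, $H_2(\widetilde W)\to H_2(\widetilde W,\widetilde Y)$ is injective, because $H_2(\widetilde Y)=0$. Thus $\Lambda^\perp=\Lambda$. ∎

### 6.2. For $n\ge1$, the Theorem holds modulo local knots

This is [H, Corollary 6.9]. Let $L$ be obtained by tying knots $J_1,\dots,J_m$ in the strands of the trivial string link, and suppose $L$ is $(1)$-solvable. It suffices to show that every $s_\varphi(L)$ is zero.

We have $M_L=\#_iM_{J_i}$. As in Step 1, choose $W_i$ bounded by $M_{J_i}$ over $S^1$. Put
$$\delta_i(e)=\tfrac1e\,\sigma(e\text{-fold cyclic cover of }W_i)-\sigma(W_i),$$
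so that $\delta_i(1)=0$. The boundary connected sum of the $W_i$ is a filling of $L$. It gives
$$s_\varphi(L)=|P|\sum_i\delta_i\big(\text{order of }\varphi(x_i)\big).$$

Let $e$ be a power of 2. Apply this formula to the map $F\to\mathbb Z/e$ that sends $x_i$ to a generator and kills the other meridians. The left side vanishes by Proposition 3 with $n=0$, so $\delta_i(e)=0$. The formula now gives $s_\varphi(L)=0$ for every $\varphi$. ∎

### 6.3. Vanishing Milnor invariants suffice

Let $\mathcal N$ be the group of classes of string links whose Milnor invariants all vanish. For these links, $F\to\pi_1M_L$ induces an isomorphism on every lower central quotient. The group $\mathcal N$ contains every string link whose closure is a boundary link, and also the $\widehat F$-string links of [C1].

*If $G$ is a subgroup with $\mathcal{BF}_{(n)}\subset G\subset\mathcal N\cap\mathcal F_{(n)}$, then the abelianization of $G/(G\cap\mathcal F_{(n.5)})$ has infinite rank.*

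*Proof.* Suppose $P^{(n+1)}=1$. For $L\in G$, any $(n)$-solution is a filling, by Lemma 2(b). This replaces Step 1. The rest of Section 4 uses the boundary hypothesis only to prove (1), and Section 6.1 does not use it. So it suffices to prove (1) for $L\in\mathcal N$.

Put $N=\ker\varphi=\pi_1\widetilde Y$. The group $F/[N,N]N^{2^j}$ is a finite 2-group, hence nilpotent. So the quotient map from $F$ extends to $\pi_1M_L$. By Lemma 2(a), this extension lifts the map $\pi_1M_L\to P$. Restricting it to $\pi_1\widetilde M_L$ shows that the reduction
$$H_1(\widetilde Y)\to H_1(\widetilde Y)/2^jH_1(\widetilde Y)$$
factors through $H_1(\widetilde M_L)$. This holds for every $j$, and $H_1(\widetilde Y)$ is free abelian, so (1) follows. ∎

### 6.4. Gropes

Let $\mathcal{BG}_k\subset\mathcal B$ consist of the classes whose closures bound disjoint framed gropes of height $k$ in $D^4$. Harvey's companion result [H, Theorem 6.13], later sharpened by Horn [Ho], is the following.

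*For $n\ge0$ and $m\ge2$, the abelianization of $\mathcal{BG}_{n+1}/\mathcal{BG}_{n+3}$ has infinite rank.*

Our invariants give this too. Like Harvey, we rely here on published geometric facts, which we do not claim to simplify.

- **(G1)** A link bounding disjoint framed gropes of height $k+2$ in $D^4$ is $(k)$-solvable. This is [COT, Theorem 8.11], whose proof applies to links as well as knots.
- **(G2)** Suppose an unknotted curve $\eta$ bounds an embedded capped grope of height $n$ in $S^3$ whose body misses a link $T$. Suppose a knot $K$ is capped grope concordant to the unknot with height $k$. Then the satellite of $T$ with axis $\eta$ and companion $K$ is grope concordant to $T$ with height $n+k$ [C3, Section 4].

*Proof.* By (G1) and Proposition 3, the $s_{\varphi_i}$ vanish on $\mathcal{BG}_{n+3}$. By (5), it suffices to arrange that $L_j\in\mathcal{BG}_{n+1}$. For $n=0$, push disjoint Seifert surfaces into $D^4$.

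For $n\ge1$, the element $\eta_j\in F^{(n)}$ bounds a map of a height $n$ grope into $Y$. Start with a standard embedded capped model of this grope. Its body has a graph as spine. Pull the edges of the spine around the strands until the body lies in the required homotopy class (compare [CT, Lemma 3.9]). The boundary stays unknotted, so we may use it as the circle in Proposition 4.

Surgery on $a\cup b$ turns $V$ into the exterior of a knot $K$. So the closure of $L_j$ is the satellite of the trivial link with axis $\eta_j$ and companion $K$. Every knot is capped grope concordant to the unknot with height one. To see this, use a punctured pushed-in Seifert surface and cap a symplectic basis with immersed discs. Then correct the framings by boundary twists, and push the intersections between caps down to the surface [FQ, §§1.3, 2.5]. Now (G2) gives $L_j\in\mathcal{BG}_{n+1}$. ∎
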